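# The sharp decay threshold for wave–Klein–Gordon systems with mixed coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study wave–Klein–Gordon systems in $\mathbb R^{1+3}$ with arbitrary semilinear quadratic interactions of wave × Klein–Gordon type. Dong proved global existence for small, compactly supported data. We prove global existence and scattering when the Klein–Gordon data are arbitrarily large and carry no spatial weight, and the wave data are small in an energy space with weight $\langle x\rangle^\gamma$, $\gamma>1/2$. Some angular regularity is assumed. The exponent is optimal: at $\gamma=1/2$ arbitrarily small data can blow up in finite time.

## 1. Introduction

Write $\Box=\partial_t^2-\Delta$, $\partial=(\partial_t,\nabla)$ and $Df=(f,\partial f)$. We consider
$$
\Box u=Q_1(Du,Dv),\qquad \Box v+v=Q_2(Du,Dv) \tag{1}
$$
with data $(u,\partial_tu,v,\partial_tv)|_{t=0}=(u_0,u_1,v_0,v_1)$. The unknowns are real and may be vector valued, and $Q=(Q_1,Q_2)$ is any bilinear map with constant coefficients. Thus $uv$, $u\,\partial v$, $\partial u\,v$ and $\partial u\,\partial v$ may occur in both equations, with no null condition.

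### Previous results

* Following a question of LeFloch–Ma [LM] and a partial answer by Dong–Wyatt [DW], Dong [D] treated the full scalar system (1). For data that are small in $H^8\times H^7$ and supported in the unit ball, he proved global existence and the decay rates in Corollary 2 below.
* Zhang [Z] removed the compact support, and proved the same decay and scattering, when $Q_2$ contains no $\partial v$. All the data must be small in $H^{10}\times H^9$, with weights at least $\langle x\rangle^{3+j}$ on $\nabla^j(\nabla u_0,u_1)$ and $\langle x\rangle^{12}$ on the Klein–Gordon data.
* For a different system, Dirac–Klein–Gordon, Cai–Dong–Li–Zhao [CDLZ] allow a large Klein–Gordon field, with weights at least $\langle x\rangle^{14}$.

I know of no earlier result for the full system (1) with non-compact or large data, and no blow-up result for it.

### New results

Let $\Lambda=(1-\Delta_{S^2})^{1/2}$ act in the angular variable. Fix $a>1$ and put $\|f\|_{H^s_a}=\|\Lambda^af\|_{H^s(\mathbb R^3)}$. Let $\mathcal K$ and $\mathcal W_\gamma$ be the completions of $C_c^\infty\times C_c^\infty$ in the norms
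$$
\|(v_0,v_1)\|_{\mathcal K}=\|v_0\|_{H^4_a}+\|v_1\|_{H^3_a},
$$
$$
\|(u_0,u_1)\|_{\mathcal W_\gamma}=\|(\nabla u_0,u_1)\|_{H^3_a}+\sum_{j\le1}\|\langle x\rangle^\gamma\Lambda^a\nabla^j(\nabla u_0,u_1)\|_{L^2}.
$$

**Theorem 1.** *Let $\gamma>1/2$, $11/4\le s<3$ and $A\ge1$. There are $\epsilon_0,C>0$, depending only on $Q,a,\gamma,s,A$, with the following property. If*
$$
\|(v_0,v_1)\|_{\mathcal K}\le A,\qquad \|(u_0,u_1)\|_{\mathcal W_\gamma}\le\epsilon\le\epsilon_0,
$$
*then (1) has a unique global solution with $u\in C([0,\infty);\dot H^1)$ and $\partial u,Dv\in C([0,\infty);H^3_a)$. With $\delta=\min(\gamma-\frac12,\frac1{100})$, it satisfies*
$$
\int_0^\infty\|Q(Du,Dv)\|_{H^s_a}\,dt\le C\epsilon,\qquad |Du(t,x)|\le C\epsilon\langle x\rangle^{-1}\langle t-|x|\rangle^{-\delta}.
$$
*Consequently $(\partial u,Dv)$ scatters to free solutions in $H^s_a$, and*
$$
\|\partial u(t)\|_{H^s_a}+\|D(v-v^{\rm lin})(t)\|_{H^s_a}\le C\epsilon\qquad(t\ge0),
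$$
*where $v^{\rm lin}$ is the free Klein–Gordon solution with data $(v_0,v_1)$.*

In particular, every free Klein–Gordon wave with data in $\mathcal K$, for instance with any radial data in $H^4\times H^3$, gives a stable solution $(0,v^{\rm lin})$ of (1). Such waves have no uniform decay rate in time. For localized data we recover the full conclusion of [D], without smallness of the Klein–Gordon data.

**Corollary 2.** *Let the data be supported in $|x|\le1$, with $\|(v_0,v_1)\|_{H^8\times H^7}\le A$ and $\|(u_0,u_1)\|_{H^8\times H^7}\le\epsilon\le\epsilon_0(Q,A)$. Then the solution is global, and*
$$
|u|\le C\epsilon\langle t\rangle^{-1}\langle t-|x|\rangle^{-1/2},\qquad |v|\le C\langle t\rangle^{-3/2},\qquad C=C(Q,A).
$$

**Theorem 3.** *Consider the scalar system*
$$
\Box u=2u\,\partial_tv,\qquad \Box v+v=2u\,\partial_tv. \tag{2}
$$
*There is a sequence of radial $C_c^\infty$ data, with $(u_0,u_1)\to0$ in $\mathcal W_{1/2}$ and $(v_0,v_1)\to0$ in the Schwartz space, whose solutions all blow up in finite time.*

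Thus small data in $\mathcal W_\gamma\times\mathcal K$ give global solutions for every system (1) **if and only if $\gamma>1/2$**. Stronger polynomial weights on the Klein–Gordon data do not lower this threshold. I do not claim that the Sobolev or angular regularity is optimal.

### Method

The proof of Theorem 1 uses no Lorentz boosts. An $L^4_t$ estimate shows that $v$ acts on $u$ as a short-range potential, however large $v$ is (Section 3). It belongs to the family of spherically averaged Strichartz estimates; see [S, CL, GLNW]. The terms with undifferentiated $u$ are removed by an exponential version of Tsutsumi's transformation [T], which was used in [DW, D, Z]. The exponential version stays invertible when $v$ is large.

The blow-up comes from anti-damping by $u\,\partial_tv$ along light rays. The role of the sign of this term was observed, for another system, by Ma–Zhang [MZ].

## 2. Notation and local theory

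Lowering $\gamma$ decreases the norm, so we assume $\gamma=\frac12+\delta$. Set
$$
r=|x|,\quad q=t-r,\quad p=2\gamma,\quad \kappa=\tfrac1{50},\quad \nu=\tfrac1{10}(3-s)\delta .
$$
Then $0<\nu<\delta\le\kappa/2$.

**Convention.** In Sections 2–5, for a function $f$ of $x$, the symbol $|f|$ denotes the radial function
$$
|f|(r)=\|\Lambda^af(r\,\cdot)\|_{L^2(S^2)}.
$$
Since $a>1$, $H^a(S^2)$ is an algebra embedded in $L^\infty$. So $|fg|\lesssim|f||g|$, and $|f|$ controls the pointwise values of $f$. We also write
$$
|f|_k=\sum_{|I|\le k}|\partial^If|,\qquad [f]=|\partial f|+r^{-1}|f|,\qquad \|H\|^2=\int_0^\infty H(r)^2r^2\,dr .
$$

The operator $\Lambda$ commutes with $\Delta$, with radial functions and with the Fourier transform. Multiplication by $\omega=x/r$ is bounded on $H^a(S^2)$, and $\omega\cdot\omega=1$. Together with elliptic regularity on $S^2$, this gives
$$
\|\nabla f\|_{H^\sigma_a}\approx\|\nabla\Lambda^af\|_{H^\sigma},\qquad |\nabla f|^2\approx|\partial_rf|^2+r^{-2}\|\nabla_\omega\Lambda^af\|_{L^2(S^2)}^2 .
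$$
Integrating $\partial_r|f|^2$ from $r$ to $\infty$ gives
$$
r^2|f|^2\lesssim\|f\|_{H^0_a}\|\nabla f\|_{H^0_a}. \tag{3}
$$
From (3), a Littlewood–Paley decomposition and Sobolev embedding,
$$
r|f|\lesssim\|f\|_{H^{3/4}_a},\qquad \langle r\rangle|f|\lesssim\|f\|_{H^{7/4}_a},\qquad |f|\lesssim\|\nabla f\|_{H^1_a}\quad(f\in\dot H^1). \tag{4}
$$
Leibniz' rule and (4) yield
$$
\|Q(Du,Dv)\|_{H^3_a}\lesssim\|\partial u\|_{H^3_a}\|Dv\|_{H^3_a}. \tag{5}
$$
Hence (1) is locally well posed by contraction, and a solution continues as long as $\|(\partial u,Dv)\|_{H^3_a}$ stays bounded. Data in $C_c^\infty$ give smooth solutions that are compactly supported in $x$.

## 3. Klein–Gordon estimates

**Lemma 4.** *Let $\phi=e^{\pm it\langle\nabla\rangle}f$.*

*(a) $\displaystyle\int\big\|\langle r\rangle^{-(1+\nu)/2}|\nabla\phi|\big\|^2dt\lesssim\|f\|_{H^1_a}^2$.*

*(b) For every 1-Lipschitz function $\tau$, $\displaystyle\int|\phi|^2(\tau(r),r)\,r^2dr\lesssim\|f\|^2_{H^1_a}$. Hence*
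$$
\int\big\|\langle q\rangle^{-(1+\nu)/2}|\phi|\big\|^2dt\lesssim\|f\|_{H^1_a}^2 .
$$

*(c) For $(n,\sigma)=(2,\frac12-\nu)$, $(4,\frac34+\kappa)$ and $(\infty,1)$,*
$$
\big\|\min(r,1)\langle r\rangle^\sigma|\phi|\big\|_{L^n_tL^\infty_r}\lesssim\|f\|_{H^{3/4}_a},\qquad
\big\|\langle r\rangle^\sigma|\phi|\big\|_{L^n_tL^\infty_r}\lesssim\|f\|_{H^{7/4}_a}.
$$

*Proof.* Replacing $f$ by $\Lambda^af$, we may take $a=0$. Let $\mathbb B_R=\{r\le R\}$.

The first bound in (b) holds because the energy flux through the graph $t=\tau(r)$ controls the mass term and is at most the total energy. For the second, take $\tau=r+q$ and integrate in $q$.

Part (a) follows by dyadic summation from the local smoothing estimate
$$
\|\phi\|^2_{L^2(\mathbb R\times\mathbb B_R)}\lesssim R\,\big\|\langle\nabla\rangle^{1/2}|\nabla|^{-1/2}f\big\|_{L^2}^2. \tag{6}
$$
To prove (6), split $\hat f$ into six pieces supported where $\pm\xi_i\ge|\xi|/2$. For each piece, change variables $\xi_i\mapsto\langle\xi\rangle$, apply Plancherel on the hyperplanes $x_i=\text{const}$, and integrate over $-R\le x_i\le R$.

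We turn to (c). The case $n=\infty$ is (4). Suppose first that $f$ has frequency $\approx\lambda\in2^{\mathbb Z}$ and $\|f\|_{L^2}=1$. The standard kernel bound $\min(\lambda^3,\langle\lambda\rangle^{5/2}|t|^{-3/2})$, with $TT^*$ and Young's inequality, gives
$$
\|\phi\|_{L^2_tL^\infty_x}\lesssim\lambda^{1/2}\langle\lambda\rangle^{5/6}. \tag{7}
$$
Thus $H^{7/4}$ data give solutions in $L^2_tL^\infty_x\cap L^\infty_{t,x}$. This proves the second estimate in (c) for $r\le1$. For $r\ge1$ it follows from the first estimate, which we now prove. Let $I_1=(0,2]$ and $I_R=[R,2R]$ for $R=2,4,\dots$, and put
$$
N_n(R)=\Big\|\sup_{r\in I_R}r|\phi|\Big\|_{L^n_t}.
$$
On $I_R$ the weight in the first estimate is comparable to $rR^{\sigma-1}$.

*The case $n=2$.* Apply (3) to $\chi_R\phi$, where $\chi_R$ is a standard cutoff equal to 1 on $\mathbb B_{2R}$ and supported in $\mathbb B_{4R}$. With (6), this gives $N_2(R)\lesssim(R\langle\lambda\rangle)^{1/2}$ for $\lambda\ge1/R$. For $\lambda<1/R$, (7) gives $N_2(R)\lesssim R\lambda^{1/2}$. Summing in $\lambda$ gives $R^{1/2}\log(2R)\|f\|_{H^{3/4}}$ for general $f$. This is summable against $R^{-1/2-\nu}$.

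*The case $n=4$.* Hardy's inequality gives $\|\nabla(\chi_R\phi)\|_{L^2}\lesssim\lambda$. So (3) and (6) give
$$
N_4(R)\lesssim(R\lambda\langle\lambda\rangle)^{1/4}. \tag{8}
$$
We claim that also
$$
N_4(R)\lesssim R^{1/8}\lambda^{-1/4}\langle\lambda\rangle^{7/4}. \tag{9}
$$
By (8), we may assume that $R$ is large. Every free Klein–Gordon solution $\varphi$ satisfies
$$
\|\varphi\|_{L^4_tL^\infty_{x_1}L^2_{x_2,x_3}}\lesssim\|D\varphi(0)\|_{L^2}. \tag{10}
$$
Indeed, in one dimension with mass 1, the kernel bound $\langle\lambda\rangle^{3/2}|t|^{-1/2}$ gives the Strichartz estimate that bounds the $L^4_tL^\infty_x$ norm by the energy norm. By scaling, this estimate holds uniformly for all masses $\ge1$. Take the Fourier transform in $(x_2,x_3)$ and use Plancherel and Minkowski to obtain (10).

Let $S_\rho=\{\rho-1\le r\le\rho+1\}$ and $M_\phi(t)=\sup_{\rho\in I_R}\|\phi(t)\|_{L^2(S_\rho)}$. Cover these shells by disjoint cubes $\mathcal C$ of side $\sqrt R$. If $\omega_{\mathcal C}$ is the direction of the centre of $\mathcal C$, then $r=x\cdot\omega_{\mathcal C}+O(1)$ on $\mathcal C$. Hence each $S_\rho\cap\mathcal C$ lies in a slab of width $O(1)$ normal to $\omega_{\mathcal C}$.

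Let $J$ be a time interval of length $\sqrt R$, and let $t_0\in J$. Multiply the data at time $t_0$ by a cutoff equal to 1 on $3\mathcal C$ and supported in $4\mathcal C$. By finite speed of propagation, this does not change $\phi$ on $J\times\mathcal C$. Applying a rotation of (10) for each cube,
$$
\|M_\phi\|^2_{L^4(J)}\le\sum_{\mathcal C}\Big\|\sup_\rho\|\phi\|_{L^2(S_\rho\cap\mathcal C)}\Big\|_{L^4(J)}^2\lesssim\sum_{\mathcal C}\|D\phi(t_0)\|^2_{L^2(4\mathcal C)}\lesssim\|D\phi(t_0)\|^2_{L^2(\mathbb B_{4R})}.
$$
Square this, average over $t_0\in J$, and sum over a partition of $\mathbb R$ into such intervals. By (6) and conservation of energy,
$$
\|M_\phi\|_{L^4}^4\lesssim R^{-1/2}\int\|D\phi\|^4_{L^2(\mathbb B_{4R})}dt\lesssim R^{1/2}\lambda^{-1}\langle\lambda\rangle^5 .
$$
The same bound holds for $\lambda^{-1}\nabla\phi$. By (3) with a cutoff to $S_\rho$, we have $r^2|\phi|^2\lesssim M_\phi(M_\phi+M_{\nabla\phi})$ on $I_R$. This proves (9).

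The geometric mean of (8) and (9), with exponents $4/5$ and $1/5$, is
$$
N_4(R)\lesssim R^{9/40}\lambda^{3/20}\langle\lambda\rangle^{11/20}.
$$
This can be summed in $\lambda$ for $f\in H^{3/4}$, because $14/20<3/4$. It can then be summed in $R$, because $\frac9{40}-\frac14+\kappa<0$. ∎

By Duhamel's formula and Minkowski's inequality, Lemma 4 also applies on $[0,T]$ to $\phi=Dv$ when $\Box v+v=F$. The norm $\|f\|_{H^\sigma_a}$ is then replaced by $\|Dv(0)\|_{H^\sigma_a}+\int_0^T\|F\|_{H^\sigma_a}dt$.

## 4. Multiplier estimates

We combine a Morawetz multiplier (as in [S, HWY]), the fractional conformal multiplier of Lindblad–Sterbenz [LS], and Alinhac's ghost weight [A]. In this section $t\ge0$, and all functions are real, smooth and compactly supported in $x$.

Let $\Box\phi+m\phi=F$ with $m\in\{0,1\}$. Put
$$
\psi=r\phi,\quad L=\partial_t+\partial_r,\quad \underline L=\partial_t-\partial_r,\quad \Theta=\|\nabla_\omega\Lambda^a\phi\|^2_{L^2(S^2)} .
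$$
Then $r^2[\phi]^2\approx|L\psi|^2+|\underline L\psi|^2+\Theta+r^{-2}|\psi|^2$. For weights $\alpha,\beta$ depending on $(t,r)$, define
$$
P=\alpha|L\psi|^2+\beta(\Theta+m|\psi|^2),\qquad \underline P=\beta|\underline L\psi|^2+\alpha(\Theta+m|\psi|^2),
$$
$$
\Gamma=2(\alpha-\beta)/r-L\alpha-\underline L\beta .
$$
Fix $\varrho=\varrho(q)\in[1,2]$ with $\varrho'=-c\langle q\rangle^{-1-\nu}$. Take the $H^a(S^2)$ inner product of
$$
L\underline L\psi-r^{-2}\Delta_{S^2}\psi+m\psi=rF
$$
with $2\varrho(\alpha L\psi+\beta\underline L\psi)$. The result is
$$
\begin{aligned}
&\underline L(\varrho P)+L(\varrho\underline P)-2\varrho'P\\
&\quad+\varrho\big\{-(\underline L\alpha)|L\psi|^2-(L\beta)|\underline L\psi|^2+\Gamma\Theta-m(L\alpha+\underline L\beta)|\psi|^2\big\}
=2\varrho\,\langle rF,\alpha L\psi+\beta\underline L\psi\rangle .
\end{aligned}\tag{11}
$$
We always take $\alpha=\beta$ at $r=0$, so that $P=\underline P$ there. The first two terms then integrate in $r$ to $E'$, where $E=\int_0^\infty\varrho(P+\underline P)\,dr$.

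For a nonincreasing weight $w\ge0$ we have $w^{1/2}|\psi|(r)\le\int_0^rw^{1/2}|\partial_r\psi|$. The classical Hardy inequality therefore gives
$$
\int_0^\rho w\,r^{-2}|\psi|^2dr\le4\int_0^\rho w\,|\partial_r\psi|^2dr\qquad(0<\rho\le\infty). \tag{12}
$$
Set
$$
b=\frac{r^\nu}{2(1+r^\nu)},\qquad \mu=b'\approx r^{-1}\max(r,1/r)^{-\nu}.
$$
Then $\mu$ is decreasing, $r\mu\le\nu b$, and $\langle r\rangle^{-3/4-\kappa}\lesssim\mu^{3/4}$. By Hölder and Young, for all numbers $g\ge0$ and $c>0$,
$$
g\int\langle r\rangle^{-3/4-\kappa}H^2r^2dr\le Cg\|\mu^{1/2}H\|^{3/2}\|H\|^{1/2}\le c\|\mu^{1/2}H\|^2+C_c\,g^4\|H\|^2. \tag{13}
$$

**Lemma 5.** *There is an energy $E\approx\|[\phi]\|^2+m\|\phi\|_{H^0_a}^2$ such that*
$$
E'+c\|\mu^{1/2}[\phi]\|^2\le C\int|F|\,[\phi]\,r^2dr+Cm\big\|\langle r\rangle^{-(1+\nu)/2}|\phi|\big\|^2 .
$$

*Proof.* Take $\alpha=1+b$ and $\beta=1-b$. Then $-\underline L\alpha=-L\beta=\mu$ and $\Gamma=4b/r-2\mu\ge\mu$. Use (12) with $w=1$ and $w=\mu$. The only negative term on the left of (11) is $-2m\varrho\mu|\psi|^2$. Its integral over $r\le r_1$ is $O(r_1^2\|\mu^{1/2}[\phi]\|^2)$, which is absorbed for small fixed $r_1$. For $r\ge r_1$ we have $\mu\lesssim\langle r\rangle^{-1-\nu}$. ∎

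**Lemma 6.** *Suppose that on $[0,T]$ a vector-valued function $\Phi$ satisfies*
$$
|\Box\Phi|\le g(t)\langle r\rangle^{-3/4-\kappa}[\Phi],\qquad g\in L^4,
$$
*and let $\mathcal D=\|\langle r\rangle^\gamma[\Phi](0)\|$. Then, with constants depending on $\|g\|_{L^4}$ but not on $T$,*
$$
r|\Phi|\lesssim\mathcal D\langle q\rangle^{-\delta}, \tag{14}
$$
$$
|\Phi|\le k(t)\langle t\rangle^{-\gamma}\max(r,1/r)^{\nu/2}\quad\text{for } r\le\langle t\rangle/2,\qquad \|k\|_{L^2}\lesssim\mathcal D. \tag{15}
$$

*Proof.* Let $f(y)=|y|^p$, $f_\pm=f(t\pm r)$ and $f_\pm'=f'(t\pm r)$. In (11) take $\phi=\Phi$, $m=0$ and
$$
\alpha=(1+f_+)(1+b),\qquad \beta=(1+f_-)(1-b)+M(r-t)_+^p,
$$
with $M=M(p)$ large. Then
$$
\alpha\approx\langle t+r\rangle^p,\quad \beta\approx\langle q\rangle^p,\quad -\underline L\alpha=\mu(1+f_+),\quad -L\beta=\mu(1+f_-).
$$

*Positivity of $\Gamma$.* We have $\Gamma=(4b/r-2\mu)+\Gamma_0+b\Gamma_1+M\Gamma_2-\mu(f_++f_-)$, where
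$$
\Gamma_0=\tfrac2r(f_+-f_-)-2(f_+'+f_-'),\qquad \Gamma_1=\tfrac2r(f_++f_-)-2(f_+'-f_-'),
$$
$$
\Gamma_2=2p(r-t)_+^{p-1}-\tfrac2r(r-t)_+^p\ge2(p-1)(r-t)_+^{p-1}.
$$
For $t\ge r$, concavity of $f'$ on $[0,\infty)$ gives $\Gamma_0\ge0$. For $t<r$, put $X=r+t\ge Y=r-t$. Then
$$
r\Gamma_0=(2-p)(X^p-Y^p)+pXY(Y^{p-2}-X^{p-2})\ge0 .
$$
Next, $\Gamma_1\ge2f_+/r-2f_+'-\Gamma_2$ everywhere. If $t\ge r/2$ then $2f'_+\le\frac32f_+/r$, and if $t<r/2$ then $f_+'\le C_p\Gamma_2$. So $\Gamma_1\ge f_+/(2r)-M\Gamma_2$ for large $M$. Since $b/r\ge\mu/\nu$ and $f_-\le f_+$, we conclude that $\Gamma\ge\mu(1+f_+)$.

*The energy inequality.* Put
$$
B=\|\mu^{1/2}\langle q\rangle^\gamma[\Phi]\|^2,\qquad G=\int\langle q\rangle^{-1-\nu}\langle t+r\rangle^p|L\psi|^2dr .
$$
On $r\le t+1$ the weights $\langle q\rangle^p$ and $\mu\langle q\rangle^p$ are comparable to nonincreasing ones, so (12) applies. On $r\ge t+1$ we have $\mu\lesssim\langle t\rangle^{-1-\nu}$, and Hardy's inequality from infinity, valid since $p>1$, gives
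$$
\int_{t+1}^\infty\langle q\rangle^pr^{-2}|\psi|^2dr\lesssim\int_{t+1}^\infty(r-t)^{p-2}|\psi|^2dr\lesssim E .
$$
Therefore $\|\langle q\rangle^\gamma[\Phi]\|^2\lesssim E$, and
$$
E'+c(B+G)\le C\langle t\rangle^{-1-\nu}E+C\int r|\Box\Phi|\big(\langle t+r\rangle^p|L\psi|+\langle q\rangle^p|\underline L\psi|\big)dr .
$$
Outside the zone $t/2\le r\le2t$ we have $\langle t+r\rangle\approx\langle q\rangle$. So (13) with $H=\langle q\rangle^\gamma[\Phi]$ handles the whole integral, except for the $L\psi$ term in that zone. Since $1+\nu\le p$ and $\delta\le\kappa/2$, that term is at most
$$
Cg\langle t\rangle^{\gamma-3/4-\kappa}E^{1/2}G^{1/2}\le\tfrac c2G+Cg^2\langle t\rangle^{-1/2-\kappa}E .
$$
Altogether, the source integral is at most $\frac c2(B+G)+C(g^4+\langle t\rangle^{-1-\nu})E$. Gronwall's inequality gives
$$
\sup_tE+\int_0^T(B+G)\,dt+\int_0^T\!\!\int r|\Box\Phi|\big(\alpha|L\psi|+\beta|\underline L\psi|\big)\,dr\,dt\lesssim\mathcal D^2. \tag{16}
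$$

*Pointwise bounds.* For (14), integrate $\partial_r\psi$ from $0$ if $r\le t$, and from $\infty$ if $r\ge t$. Then use Cauchy–Schwarz and $\int\langle q\rangle^p|\partial_r\psi|^2dr\lesssim\mathcal D^2$. For $r\le\langle t\rangle/2$ we have $\langle q\rangle\approx\langle t\rangle$, so
$$
|\Phi|\le\frac1r\int_0^r|\partial_r\psi|\lesssim(r\mu(r))^{-1/2}\langle t\rangle^{-\gamma}B(t)^{1/2}.
$$
This is (15). ∎

## 5. Proof of Theorem 1

Take $C_c^\infty$ data first. Implicit constants may depend on $A$, but not on $\epsilon$ or $T$. We assume that on $[0,T]$
$$
\mathcal N:=\epsilon+\int_0^T\|Q\|_{H^s_a}dt\le1,\qquad r|u|\le1. \tag{17}
$$
This holds for small $T$, since $r|u_0|\le r\int_r^\infty|\partial_ru_0|\lesssim\epsilon$. We will improve both bounds to $C\epsilon$.

### Step 1. Consequences of (17)

The energy inequality gives $\|\partial u\|_{H^s_a}\lesssim\mathcal N$ and $\|Dv\|_{H^s_a}\lesssim1$. Since $s\ge11/4$, (4) gives
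$$
|Du|+|\nabla Du|\lesssim\mathcal N,\qquad |Dv|+|\nabla Dv|\lesssim1. \tag{18}
$$
We have $|Q|\lesssim|Du||Dv|$ and $|Q|_1\lesssim|u|_2|v|_2$. Using (1) to replace second time derivatives, first for $k=2$ and then for $k=3$, we obtain
$$
|u|_k\lesssim\sum_{j<k}|\nabla^jDu|,\qquad |v|_k\lesssim\sum_{j<k}|\nabla^jDv|\qquad(k=2,3). \tag{19}
$$
With (4) and (17), this gives
$$
|u|_2+|v|_2\lesssim\langle r\rangle^{-1},\qquad |u|_3+|v|_3\lesssim r^{-1}. \tag{20}
$$
Put $V=|v|_2+\min(r,1)|v|_3$. Apply Lemma 4(c) to $\nabla^jDv$ for $j\le2$. It gives functions $g,g_2$ with $\|g\|_{L^4}+\|g_2\|_{L^2}\lesssim1$ such that
$$
V\lesssim\langle r\rangle^{-1},\qquad V\le g(t)\langle r\rangle^{-3/4-\kappa},\qquad V\le g_2(t)\langle r\rangle^{-1/2+\nu}. \tag{21}
$$

### Step 2. The normal form

Write $Q_1=hu+\widetilde Q(\partial u,Dv)$, where $h=\ell(Dv)$ is a square matrix depending linearly on $Dv$. Set
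$$
U=e^hu,\qquad \Phi=DU .
$$
We have $\Box h=-h+\ell(DQ_2)$, and the differential of the exponential satisfies $\exp'(h)[h]=e^hh$. Therefore the term $hu$ cancels in $\Box U$. With $\Box=\partial^\alpha\partial_\alpha$,
$$
\Box U=e^h\widetilde Q(\partial u,Dv)+2(\partial^\alpha e^h)\partial_\alpha u+\big\{\exp'(h)[\ell(DQ_2)]+\exp''(h)[\partial^\alpha h,\partial_\alpha h]\big\}u. \tag{22}
$$
Matrix-valued functions in $H^a(S^2)$ form a Banach algebra, in which $h$ is bounded. So $e^{\pm h}$ and the differentials of $\exp$ at $\pm h$ are bounded. By (20), $|\partial e^{\pm h}|\lesssim\langle r\rangle^{-1}$ and $|\partial^2e^{\pm h}|\lesssim r^{-1}$. Hence
$$
|\Phi|\approx|Du|,\qquad [\Phi]\approx[Du]. \tag{23}
$$
Differentiating (22) at most once,
$$
|\Box\Phi|\lesssim|\partial Du||v|_2+|\partial u||v|_3+|Du|\big(|Q_2|_2+|v|_2|v|_3\big).
$$
Here $|v|_3\le(1+r^{-1})V$ and $(1+r^{-1})|\partial u|\lesssim[Du]$. Also, by (20),
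$$
|Q_2|_2+|v|_2|v|_3\lesssim|u|_3|v|_2+|u|_1|v|_3+|v|_2|v|_3\lesssim V/r .
$$
Thus $|\Box\Phi|\lesssim V[\Phi]$, and Lemma 6 applies by (21).

Since $|Q_1|\lesssim|Du|/r$, we have $[Du]\lesssim|\partial u|+|\nabla\partial u|+|Du|/r$. At $t=0$, Hardy's inequality $\|\langle r\rangle^\gamma r^{-1}|f|\|\lesssim\|\langle r\rangle^\gamma|\partial_rf|\|$ then gives $\mathcal D\lesssim\epsilon$. By (14),
$$
r|Du|\lesssim\epsilon\langle q\rangle^{-\delta}. \tag{24}
$$
This improves the second bound in (17).

### Step 3. Decay of the nonlinearity in $L^2$

Put $\eta=(\epsilon\mathcal N)^{1/2}$, so that $\epsilon\le\eta\le\epsilon^{1/2}$. Let $r_0=\epsilon/(2\mathcal N\langle t\rangle^2)$.

For $r_0\le r\le\langle t\rangle/2$ we use (15), where now $\max(r,1/r)^{\nu/2}\lesssim(\mathcal N/\epsilon)^{1/2}\langle t\rangle^\nu$. For $r<r_0$, (18) gives $|Du|(r)\le|Du|(r_0)+C\epsilon\langle t\rangle^{-2}$. Hence
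$$
|Du|\le\eta\,k_1(t)\langle t\rangle^{\nu-\gamma}\quad\text{for }r\le\langle t\rangle/2,\qquad \|k_1\|_{L^2}\lesssim1 .
$$
For $r\ge\langle t\rangle/2$ we use (24). With $d(t)=\sup_r|Du|$, we obtain
$$
d(t)\lesssim\eta\big(\langle t\rangle^{-1}+k_1\langle t\rangle^{\nu-\gamma}\big),\qquad \|k_1\langle t\rangle^{\nu-\gamma}\|_{L^1}\lesssim1, \tag{25}
$$
$$
\sup_r\langle q\rangle^{(1+\nu)/2}|Du|\lesssim\eta\langle t\rangle^{2\nu-\delta}\big(k_1+\langle t\rangle^{-1/2}\big).
$$
Let $J_j=\{t\in[0,T]:2^j\le\langle t\rangle<2^{j+1}\}$. The last bound, Cauchy–Schwarz in time, and Lemma 4(b) for $Dv$ give
$$
\int_{J_j}\|Q\|_{H^0_a}dt\lesssim\eta\,2^{(2\nu-\delta)j}. \tag{26}
$$

### Step 4. Slow growth at top order

Let $\mathcal I$ consist of all space-time multi-indices of length at most 2 and all spatial multi-indices of length 3. Put $\Psi=(\partial^Iu)_{I\in\mathcal I}$ and $\Xi=\nabla^3v$. We claim that
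$$
|\partial^IQ|\lesssim d(t)\,|\partial^IDv|+V[\Psi]\qquad(I\in\mathcal I). \tag{27}
$$
Consider a Leibniz term $Q(\partial^JDu,\partial^{I-J}Dv)$ with $J\ne0$. The components of $\partial^JDu$ are components of $\partial\Psi$.

* If $|I-J|\le1$, the second factor is $O(|v|_2)=O(V)$.
* Otherwise $|J|=1$, so the components of $\partial^JDu$ also belong to $\Psi$. The second factor is $O(|v|_3)=O((1+r^{-1})V)$.

In both cases the term is $O(V[\Psi])$, which proves (27). By (19), we also have $\|\partial^IDv\|_{H^0_a}\lesssim1+\|D\Xi\|_{H^0_a}$ for $I\in\mathcal I$.

For a parameter $\theta\in[\eta,1]$, apply Lemma 5 to $\theta^{-1}\Psi$ with $m=0$ and to $\Xi$ with $m=1$. Let $E$ be the sum of the energies, and let
$$
B=\theta^{-2}\|\mu^{1/2}[\Psi]\|^2+\|\mu^{1/2}[\Xi]\|^2 .
$$
By (19) and Hardy's inequality, $E(0)\lesssim1$. From (27), (21) and (13),
$$
E'+cB\le C(\theta^{-1}d+g^4)(1+E)+C\big\|\langle r\rangle^{-(1+\nu)/2}|\nabla^3v|\big\|^2 .
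$$
The last term has time integral $O(1)$, by Lemma 4(a) applied to $\nabla^2v$. Gronwall's inequality and (25) give
$$
E(t)+\int_0^tB\lesssim\langle t\rangle^{C_1\eta/\theta},
$$
where $C_1\ge1$ and the implicit constant are independent of $\theta$. Choose $\theta=C_1\eta/\nu$, which is at most 1 if $\epsilon_0$ is small. Then
$$
\|[\Psi](t)\|^2+\int_0^t\|\mu^{1/2}[\Psi]\|^2\lesssim\eta^2\langle t\rangle^\nu,\qquad \|Dv(t)\|_{H^3_a}^2\lesssim\langle t\rangle^\nu. \tag{28}
$$

Now use the third bound in (21) for $r\le\langle t\rangle$ and the first for $r\ge\langle t\rangle$:
$$
\|V[\Psi]\|\lesssim g_2\langle t\rangle^{3\nu/2}\|\mu^{1/2}[\Psi]\|+\langle t\rangle^{-1}\|[\Psi]\| .
$$
Together with (25), (27) and (28), this gives
$$
\int_{J_j}\|Q\|_{H^3_a}dt\lesssim\eta\,2^{2\nu j}. \tag{29}
$$

### Step 5. Conclusion

Interpolating between (26) and (29),
$$
\int_{J_j}\|Q\|_{H^s_a}dt\lesssim\eta\,2^{(2\nu-\delta(3-s)/3)j}.
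$$
The exponent is negative by the choice of $\nu$. Summing in $j$ gives $\mathcal N\lesssim\eta=(\epsilon\mathcal N)^{1/2}$, that is, $\mathcal N\lesssim\epsilon$.

For small $\epsilon_0$ both bounds in (17) are therefore improved, and by continuity they hold throughout the lifespan. By (28) the $H^3_a$ norm stays bounded on bounded time intervals, so the solution is global. The pointwise bound follows from (18) and (24).

For general data, approximate by $C_c^\infty$ data. By (28), (5) and Gronwall's inequality, the solutions converge in the $H^3_a$ energy norm on every bounded interval, and the estimates pass to the limit. Scattering and the stability bound follow from $\|Q\|_{L^1H^s_a}\lesssim\epsilon$ and Duhamel's formula. ∎

## 6. Proof of Corollary 2

By approximation we may assume that the data are smooth and supported in $r<1$. Put $\bar t=t+2$. The solution is supported in $r<\bar t-1$, where $\bar t-r\approx\langle q\rangle$.

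Let $Z_i=x_i\partial_t+\bar t\partial_i$. These fields commute with $\Box$, and their commutators with translations are translations. Hence
$$
\mathbf u=(Z^Ju)_{|J|\le2},\qquad \mathbf v=(Z^Jv)_{|J|\le2}
$$
solve a vector-valued system of the form (1). Computing time derivatives from (1), their data have $H^6\times H^5$ norms $O(\epsilon)$ and $O(1)$ respectively, with constants depending on $A$. Because of the compact support, Theorem 1 with $a=2$ and its proof apply to both $(u,v)$ and $(\mathbf u,\mathbf v)$.

For $\varsigma\ge2$, let $\mathcal H_\varsigma$ be the hyperboloid $t=\tau(r)=\sqrt{\varsigma^2+r^2}-2$, with measure $dx$. These hyperboloids cover the support except for a compact set, on which the bounds below follow from Sobolev embedding. For functions supported in $r<\bar t-1$ we have the Sobolev inequality ([LM]; see [D, §2.3])
$$
\|\bar t^{3/2}f\|_{L^\infty(\mathcal H_\varsigma)}\lesssim\sum_{|J|\le2}\|Z^Jf\|_{L^2(\mathcal H_\varsigma)}. \tag{30}
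$$
By (19) and Lemma 4(b), $\|\partial^I\mathbf v\|_{L^2(\mathcal H_\varsigma)}\lesssim1$ for $|I|\le2$. So (30) gives
$$
\partial^Iv=O(\bar t^{-3/2})\qquad(|I|\le2). \tag{31}
$$

Let $\Phi$ be the function of Step 2 for the enlarged system, and let $\psi=r\Phi$. Integrate (11), with the weights of Lemma 6, over $0\le t\le\tau(r)$. The flux density through $\mathcal H_\varsigma$ is $\varrho\{(1+\tau')P+(1-\tau')\underline P\}$. By (16), in the notation of Section 4,
$$
\int_{t=\tau(r)}(\bar t-r)^p\big(|L\psi|^2+\Theta+(1-\tau')|\underline L\psi|^2\big)dr\lesssim\epsilon^2 .
$$
The derivative of $\psi(\tau(r),r)$ is $\frac12\{(1+\tau')L\psi-(1-\tau')\underline L\psi\}$, and $\bar t-r$ decreases along $\mathcal H_\varsigma$. So (12) allows us to add $r^{-2}|\psi|^2$ inside the bracket. Since $1-\tau'=(\bar t-r)/\bar t$, (23) gives
$$
\|\bar t^{-1/2}\langle q\rangle^{1+\delta}\partial D\mathbf u\|_{L^2(\mathcal H_\varsigma)}\lesssim\epsilon .
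$$
This weight is comparable to $w=\bar t^{-1/2}(\varsigma^2/\bar t)^{1+\delta}$, and $Z^Jw=O(w)$. Apply (30) to $w\,\partial Du$, and then integrate $\partial_ru$ from the edge of the support:
$$
\partial Du=O(\epsilon\bar t^{-1}\langle q\rangle^{-1-\delta}),\qquad u=O(\epsilon\bar t^{-1}).
$$
Inserting these bounds and (31) in (22),
$$
\Box U=O\big(\epsilon\bar t^{-5/2}(\langle q\rangle^{-1-\delta}+\bar t^{-1})\big).
$$

We finish with John's comparison argument [J]. The free wave with the data of $U$ is $O(\epsilon\bar t^{-1})$ and is supported in $-1\le q\le1$. The fundamental solution is positive, so the Duhamel term is bounded by the solution with the radial majorant above as source. Write the radial formula for that solution in the variables $\xi=t'+r'$ and $q'=t'-r'$. It gives the bound
$$
\frac{C\epsilon}r\int_{|t-r|}^{t+r}\langle\xi\rangle^{-3/2}\int_{-1}^{\xi}\big(\langle q'\rangle^{-1-\delta}+\langle\xi\rangle^{-1}\big)dq'\,d\xi\lesssim\epsilon\,\bar t^{-1}\langle q\rangle^{-1/2}.
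$$
Since $u=e^{-h}U$ and $h$ is bounded, the corollary follows. ∎

## 7. Proof of Theorem 3

### The data

Let $T$ be large, and put
$$
\lambda=(\log T)^{-3/4},\qquad \sigma=\exp\big(-(\log T)^{9/8}\big).
$$
Choose a smooth $\zeta(r)$ equal to 1 on $[1,3T]$ and supported in $[1/2,4T]$, with $|\zeta^{(j)}|\le C_jr^{-j}$. Fix a smooth $\vartheta$ with $\vartheta(y)=0$ for $y\le-1$ and $\vartheta(y)=e^{-y}$ for $y\ge0$. Take
$$
u_0=\frac{\lambda\zeta}r,\qquad u_1=\frac{\lambda\zeta}{r^2},\qquad v_0=\frac{\sigma\zeta\,\vartheta(T^2(r-1))}r,\qquad v_1=T^2v_0 .
$$
Then $|\nabla^j(\nabla u_0,u_1)|\le C_j\lambda r^{-2-j}$, and these functions contain only spherical harmonics of degree at most $j+1$. Hence
$$
\|(u_0,u_1)\|_{\mathcal W_{1/2}}\lesssim\lambda(\log T)^{1/2}\to0\qquad(T\to\infty).
$$
Each Schwartz seminorm of $(v_0,v_1)$ is $O(\sigma T^C)$ for some $C$, and so tends to 0.

Suppose that the smooth solution of (2) exists on $[0,T]$. By uniqueness it is radial. We work in the triangle
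$$
\mathcal T=\{t\ge0,\ 1+t\le r\le1+2T-t\},
$$
which contains both backward characteristics from each of its points. Put $\psi=ru$, $\chi=rv$, $w=\underline L\chi$ and $z=L\chi$. Then
$$
L\underline L\psi=u(w+z),\qquad Lw=\underline Lz=u(w+z)-\chi. \tag{32}
$$
On the base of $\mathcal T$,
$$
\psi=\lambda,\quad \psi_t=\lambda/r,\quad \chi=\sigma e^{-T^2(r-1)},\quad z=0,\quad w=2T^2\chi .
$$

### Step 1. Positivity

Let $K(t)=T^2+2(T-t)$. We claim that on $\mathcal T$
$$
\chi>0,\qquad u>T^{-3/2},\qquad z>-\chi,\qquad w>K\chi. \tag{33}
$$
These inequalities hold on the base. Suppose that one of them first fails at time $t_*>0$. For $t\le t_*$ the non-strict inequalities hold, so $u(w+z)\ge2\chi\ge0$. By (32),
$$
L\underline L\psi\ge0,\qquad Lw=\underline Lz\ge\tfrac12u(w+z)\ge0. \tag{34}
$$
Integration along characteristics and d'Alembert's formula give
$$
z\ge0,\qquad w>0,\qquad \underline L\psi>0,\qquad \psi\ge\lambda+\frac\lambda2\log\frac{r+t}{r-t}. \tag{35}
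$$
In particular $\chi_t>0$ and $u\ge\lambda/(3T)$. So the first three inequalities in (33) are still strict at $t_*$. Therefore $w=K_*\chi$ at some point $P_*$ with $t=t_*$, where $K_*=K(t_*)$.

Put $X=w/\chi$, $Y=z/\chi$ and $c=u(P_*)$. By (32),
$$
LX=\underline LY=uX-(X-u)Y-1. \tag{36}
$$
Along the outgoing characteristic, $X-K$ first vanishes at $P_*$. So $LX\le K'=-2$ there, that is,
$$
(K_*-c)\,Y(P_*)\ge cK_*+1 .
$$
Since $Y\ge0$, this forces $c<K_*$ and $Y(P_*)>Y_*:=(1/c-1/K_*)^{-1}$.

Now consider the incoming characteristic ending at $P_*$. We have $\underline Lu=\underline L\psi/r+\psi/r^2>0$, and $K$ is decreasing. Hence $u\le c<K_*\le X$ on this characteristic, and so
$$
\frac{uX}{X-u}=\Big(\frac1u-\frac1X\Big)^{-1}\le Y_* .
$$
By (36), $\underline LY\le(X-u)(Y_*-Y)$. As $Y=0$ on the base, we get $Y(P_*)\le Y_*$, a contradiction. Thus (33)–(35) hold on all of $\mathcal T$.

### Step 2. Amplification

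Consider the rays $r=t+\rho$ with $1\le\rho\le1+T^{-2}$ and $t\le T/2$. On them, (35) gives
$$
u\ge\frac{\lambda\log(1+t)}{4(1+t)} .
$$
Since $Lw\ge uw/2$, it follows that
$$
w\ge2e^{-1}T^2\sigma\exp\Big(\frac\lambda{16}\log^2(1+t)\Big).
$$
Let $y(t)=\chi(t,1+t)$. Integrate $\chi_t\ge w/2$ at $r=1+T/2$ over $T/2-T^{-2}\le t\le T/2$. This gives
$$
y(T/2)\ge e^{-1}\sigma\exp\Big(\frac\lambda{16}\log^2\frac T2\Big).
$$
The right side tends to infinity with $T$, because $\lambda\log^2T=(\log T)^{5/4}$ and $5/4>9/8$. Take $T$ so large that $y(T/2)\ge100$.

### Step 3. Blow-up

By (32), $L\underline L(\psi-\chi)=\chi>0$. For large $T$, both $\psi-\chi$ and its time derivative are nonnegative on the base. Hence $\psi\ge\chi$ on $\mathcal T$, and so $u\ge\chi/(3T)$. By (34),
$$
\underline Lz\ge\frac{\chi w}{6T}=\frac{\underline L(\chi^2)}{12T}.
$$
On the base $z=0$ and $\chi\le1$, so $z\ge(\chi^2-1)/(12T)$ on $\mathcal T$. Since $y'(t)=z(t,1+t)$, we obtain
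$$
y'\ge\frac{y^2}{24T}\quad\text{on }[T/2,T],\qquad y(T/2)\ge100 .
$$
Such a function becomes infinite by time $T/2+24T/100<T$. This contradicts the existence of a smooth solution on $[0,T]$. ∎
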